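\documentclass[a4paper,11pt]{amsart}

\usepackage[left=1.4in,right=1.4in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\let\leq\leqslant
\let\geq\geqslant

\title{Graphs of bounded obstacle number are $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Krawczyk, McCarty, and Walczak proved that visibility graphs of points on the boundary of a simple polygon have chromatic number bounded in terms of their clique number.
We prove the same for points placed anywhere among a bounded number of obstacles of arbitrary shape.
More precisely, a graph with obstacle number $h$ and clique number $\omega$ can be properly colored with $3(h+1)\omega 8^{\omega-1}$ colors.
The exponent of $h$ in this bound is best possible.
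\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, we write $\chi(G)$ for its \emph{chromatic number}, the least number of independent sets that cover the vertices, and $\omega(G)$ for its \emph{clique number}, the order of a largest complete subgraph.
A class of graphs is called \emph{$\chi$-bounded} when the first parameter is bounded by a function of the second throughout the class.

An \emph{obstacle} is a non-empty closed connected subset of the plane.
Given some obstacles and a finite set $V$ of points outside them, the \emph{visibility graph} has vertex set $V$, two points being adjacent when the segment between them meets no obstacle.
The \emph{obstacle number} of a graph, introduced by Alpert, Koch, and Laison \cite{AKL10}, is the least number of obstacles with which the graph can be so represented.
Obstacles are usually required to be polygons, but we will not need this.

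The study of $\chi$-boundedness of visibility graphs goes back to K\'ara, P\'or, and Wood \cite{KPW05}.
In their model, the vertices themselves block the view, so there are as many obstructions as vertices.
Pfender \cite{Pfe08} showed that the resulting graphs are not $\chi$-bounded.
In contrast, Davies, Krawczyk, McCarty, and Walczak \cite{DKMW23} proved that $\chi\leq 3\cdot 4^{\omega-1}$ for visibility graphs of points on a Jordan curve, with visibility through the region bounded by the curve, and for a topological generalization of these graphs.
In the language of obstacles, their theorem covers a single obstacle that surrounds the drawing and reaches every vertex.

These results leave open whether a bounded number of obstacles is enough for $\chi$-boundedness.
As far as we know, no bound was available even for triangle-free visibility graphs of points inside a simple polygon.
The proof in \cite{DKMW23} is carried out in terms of the order of the vertices along the curve.
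Interior points come with no such order, and a vertex may be enclosed by edges so that the obstacle cannot be extended to reach it.

We answer the question in the affirmative: for every $h$, the graphs with obstacle number at most $h$ are $\chi$-bounded.
Our bound is singly exponential in $\omega$ and linear in $h$.

The argument builds on several known ideas.
We cut the plane into slabs, as is done in lower bounds on obstacle numbers \cite{MPP12}.
We then pass to points that all see one side of a polygon, using the window partition of Suri \cite{Sur90} and the distinction between left and right pockets exploited by B\"artschi and Suri \cite{BS14}.
As in \cite{DKMW23}, we proceed by splitting the vertices into a constant number of sets with smaller clique number, and for this we use distance layers in the manner of Gy\'arf\'as \cite{Gya85}.
The new part is the treatment of interior points.
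The boundary order is replaced by an orientation of the edges in which every left turn has a shortcut; this is an analogue of the ``order claim'' for terrains \cite{BKM07}.
In addition, each vertex is joined to the boundary by two segments such that every edge crossing one of them has an end adjacent to that vertex.

\section{Proof}\label{sec:proof}

\begin{theorem}\label{thm:main}
Every graph with obstacle number at most\/ $h$ and clique number\/ $\omega$ has chromatic number at most\/ $3(h+1)\omega 8^{\omega-1}$.
\end{theorem}

Most of the work goes into a special case, Lemma \ref{lem:main} below.
We first fix the terminology.

A \emph{polygon} is a simple polygon together with its interior.
Polygons have \emph{corners} and \emph{sides}, while graphs have vertices and edges.
Two points of a polygon $Q$ \emph{see} each other if the segment between them lies in $Q$.
This defines the visibility graph in $Q$ of a finite set $V$ of interior points, and we identify its edges with segments.
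The set $V$ is in \emph{general position} if any three collinear points among $V$ and the corners of $Q$ are all corners.
In that case, all edges lie in the interior of $Q$.

A \emph{cross-cut} of $Q$ is a simple polygonal arc in $Q$ that meets the boundary $\partial Q$ exactly in its two ends, and a \emph{chord} is a straight cross-cut.
We use two consequences of the Jordan curve theorem.
First, removing a directed cross-cut from $Q$ leaves two components, the \emph{left part} and the \emph{right part}.
Second, a polygon whose boundary lies in $Q$ is contained in $Q$.

A directed segment $f$ \emph{points left of} a directed segment $e$ if the direction of $f$ is obtained from that of $e$ by a counterclockwise rotation through an angle in $(0,\pi)$.
We then also say that $e$ \emph{points right of} $f$.

\begin{lemma}\label{lem:direction}
Let\/ $\beta$ be a side of a polygon\/ $Q$, and let\/ $\gamma$ be a directed chord with\/ $\beta$ in its left part.
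Let\/ $\sigma\subset Q$ be a segment directed towards an end lying on\/ $\beta$.
If\/ $\sigma$ is not parallel to\/ $\gamma$ and meets\/ $\gamma$ in the interior of\/ $Q$, then\/ $\sigma$ points left of\/ $\gamma$.
\end{lemma}

\begin{proof}
The portion of $\sigma$ after the common point is connected, avoids $\gamma$, and reaches $\beta$.
Hence it lies in the left part of $\gamma$.
\end{proof}

For Lemmas \ref{lem:main}--\ref{lem:weak}, fix a polygon $Q$, a side $\beta$ of $Q$ called the \emph{base}, and a finite set $V$ of interior points in general position, each of which sees a relative interior point of $\beta$.
Let $G$ be the visibility graph of $V$ in $Q$.
Rotate the plane so that $\beta$ is horizontal and $V$ lies strictly below the line through $\beta$.

Every edge $e$ of $G$ extends to a chord $\gamma(e)$, whose ends are not corners.
Call $e$ \emph{steep} if $\gamma(e)$ meets $\beta$.

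\begin{lemma}\label{lem:main}
If\/ $G$ has no steep edge and\/ $\omega(G)\geq 2$, then\/ $V$ can be partitioned into at most eight sets, none of which contains a clique of size\/ $\omega(G)$.
\end{lemma}

Until this lemma is proved, assume that $G$ has no steep edge.
Direct every edge $e$, together with $\gamma(e)$, so that $\beta$ lies in the left part of $\gamma(e)$.
We write $u\to v$ for an edge with tail $u$ and head $v$.
One may think of $\beta$ as a ceiling under which the edges run from left to right.

A \emph{ray} of a vertex $v$ is a segment in $Q$ directed from $v$ to a point of $\beta$.
By general position, a ray meets $\partial Q$ only on $\beta$ and in corners.
The points of $\beta$ seen by $v$ form a closed segment, so $v$ has a leftmost and a rightmost ray, and each of these two contains a corner.
Prolong the leftmost ray backwards from $v$ until it first hits $\partial Q$, and call the added segment the \emph{right slit} of $v$.
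The \emph{left slit} of $v$ is obtained in the same way from the rightmost ray.
Both slits go downwards from $v$ and contain no other vertex.
Lemma \ref{lem:direction} has the following two consequences.
\begin{itemize}
\item[(R1)] Every edge incident with $v$ points right of every ray of $v$.
Every edge crossing a slit points right of the ray that the slit prolongs.
\item[(R2)] If a vertex $a$ lies strictly to the left of the directed line through an edge $e$, then no ray of $a$ meets $\gamma(e)$.
\end{itemize}
By (R1), the directions of all edges entering or leaving a vertex lie in one open half-plane.
These edges are therefore linearly ordered by the relation ``points left of''.

\begin{lemma}\label{lem:shortcut}
Let\/ $d$ be an end of an edge\/ $e$, and let\/ $o\neq d$ be a point of\/ $e$.
Let\/ $a$ be a vertex strictly to the left of the line through\/ $e$ such that the segment\/ $ao$ lies in the interior of\/ $Q$.
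If some ray of\/ $d$ is disjoint from\/ $ao$, then\/ $a$ is adjacent to\/ $d$.
\end{lemma}

\begin{proof}
Suppose not.
Then the triangle $T=aod$ meets $\partial Q$.
Let $x$ be a point of $T\cap\partial Q$ nearest to $o$.
It lies on neither $oa$ nor $od$.
Prolonging $xo$ beyond $o$ gives a chord $\eta$.
The segments $oa$ and $od$ leave $\eta$ on opposite sides, so $\eta$ separates $a$ from $d$ in $Q$.

Consider the path from $a$ to $d$ formed by a ray of $a$, a piece of $\beta$, and the given ray of $d$.
It must meet $\eta$.
It avoids the right part of $\gamma(e)$, by (R1) and (R2), whereas $\eta\setminus xo$ lies in that part.
So the path meets $xo$.

The triangle $T$ lies strictly below $\beta$.
Hence it is one of the two rays that meets $xo$, and this ray ends outside $T$.
It thus leaves $T$ through the side opposite to its starting point.
But the ray of $a$ is disjoint from $od$ by (R2), and the ray of $d$ is disjoint from $ao$ by assumption.
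\end{proof}

\begin{lemma}\label{lem:crossing}
The following statements hold.
\begin{itemize}
\item[\textup{(i)}] Suppose that edges\/ $e$ and\/ $f$ share a point which is neither the tail of\/ $e$ nor the head of\/ $f$.
If\/ $f$ points left of\/ $e$, then the tail of\/ $e$ is adjacent to the head of\/ $f$.
\item[\textup{(ii)}] If an edge not incident with a vertex\/ $v$ crosses the right slit of\/ $v$, then its head is adjacent to\/ $v$.
If it crosses the left slit of\/ $v$, then its tail is adjacent to\/ $v$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $o$ be the common point, $a$ the tail of $e$, and $d$ the head of $f$.
Then $a$ is strictly to the left of the line through $f$, and $d$ is strictly to the left of the line through $e$.
By (R2), no ray of $d$ meets $ao$.
Now apply Lemma \ref{lem:shortcut} to the edge $f$.

For (ii), let the edge cross the right slit of $v$ at $o$, let $d$ be its head, and let $vb$ be the leftmost ray of $v$.
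By (R1), the vertex $v$ is strictly to the left of the line through the edge, and $d$ is strictly to the right of the line directed from $v$ to $b$.
Suppose that a ray $db'$ of $d$ meets $vo$ at a point $o'$.
Then $b'$ is to the left of $b$.
The triangle $o'b'b$ has its boundary in $Q$ and contains $v$, so $v$ sees $b'$, contrary to the choice of $b$.
Hence Lemma \ref{lem:shortcut} applies with $a=v$.

The statement about the left slit follows by reflection in a vertical line, which exchanges left and right slits and reverses all edges.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If\/ $u\to v$, then the right slit of\/ $v$ is disjoint from both slits of\/ $u$.
Moreover, $G$ has no directed cycle.
\end{lemma}

\begin{proof}
Suppose that the right slit of $v$ meets a slit of $u$ at a point $z$.
Let $vb'$ and $ub$ be the corresponding rays.
By (R1), the vertex $v$ is to the right of the line directed from $z$ to $b$, so $b'$ is to the right of $b$.
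The triangle $zbb'$ has its boundary in $Q$ and contains $v$.
Thus $v$ sees $b$, although $vb'$ is its leftmost ray.
This proves the first statement.

By (R1), the right slits of $u$ and $v$ run from $\gamma(uv)$ into its right part.
As they are disjoint, the slit of $u$ ends before the slit of $v$ in the counterclockwise order along the arc $\partial Q\setminus\beta$.
This is a linear order, so there is no directed cycle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We treat each component of $G$ separately.
Let $r$ be a highest vertex of the component, and let $L_i$ be the set of vertices at graph distance $i$ from $r$.
For every $v\in L_i$ with $i\geq 1$, choose a neighbor $p(v)\in L_{i-1}$.
Call $v$ \emph{positive} if $v\to p(v)$, and \emph{negative} otherwise.

For every $u\in L_i$ with an out-neighbor in $L_i$, let $s(u)$ be the out-neighbor in $L_i$ for which the edge $u\to s(u)$ points furthest left.
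By Lemma \ref{lem:acyclic}, these edges form a forest.
Fix a proper $2$-coloring of the forest.
Split the positive vertices into four sets according to this coloring and the parity of their layer.
Split the negative vertices into four further sets by applying the same rule after a reflection in a vertical line.
Put $r$ into any of the eight sets.

Suppose that one of the sets contains a clique $K$ of size $\omega(G)$.
Edges only join equal or consecutive layers, so $K\subset L_i$ for some $i\geq 1$.
By symmetry, we can assume that the vertices of $K$ are positive.
We reach a contradiction by finding a vertex outside $K$ adjacent to all of $K$.

By Lemma \ref{lem:acyclic}, there is $v\in K$ with $z\to v$ for every other $z\in K$.
Among these edges, let $u\to v$ be the one that points furthest left.
Then all vertices of $K\setminus\{u,v\}$ lie strictly to the left of the line through $u\to v$.

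Let $d=p(v)$.
If $v\to d$ points left of $u\to v$, then it points left of all edges from $K$ to $v$, and Lemma \ref{lem:crossing}(i) shows that $d$ is adjacent to all of $K$.
So we can assume that
\begin{equation}\label{eq:right}
v\to d\quad\text{points right of}\quad u\to v.
\end{equation}

Let $w=s(u)$.
Since $u$ and $w$ have different colors in the forest, $w\notin K$.
In particular, $w\neq v$, so $u\to w$ points left of $u\to v$.
We show that $w$ is adjacent to all of $K$, starting with $v$.

By Lemma \ref{lem:acyclic}, the left slit of $u$, the edge $uw$, and the right slit of $w$ form a cross-cut $\lambda$.
Direct it in agreement with $u\to w$.
Both slits run into the right part of $\gamma(uw)$, so $\beta$ is in the left part of $\lambda$.
No point of $\lambda$ is higher than $r$, so a ray of $r$ avoids $\lambda$, and $r$ is in the left part too.
On the other hand, $u\to v$ points right of both $u\to w$ and the rightmost ray of $u$, so it starts into the right part of $\lambda$.

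It follows that the path
\[
u,\ v,\ d,\ p(d),\ p(p(d)),\ \ldots,\ r
\]
meets $\lambda$ again after leaving $u$.
Let $o$ be the first point where it does.
By general position, $o$ is an interior point of an edge $e$ of the path, and the path crosses $\lambda$ there from right to left.
Let $q$ be the end of $e$ that comes later on the path.
There are three possibilities.
\begin{itemize}
\item[(a)] The point $o$ is on $uw$.
If $q$ is the head of $e$, then $e$ points left of $u\to w$, and $q$ is adjacent to $u$ by Lemma \ref{lem:crossing}(i).
If $q$ is the tail of $e$, then $u\to w$ points left of $e$, and $q$ is adjacent to $w$ by the same lemma.
\item[(b)] The point $o$ is on the left slit of $u$.
Here $\lambda$ has the direction of the corresponding ray, so $q$ is the tail of $e$ by (R1).
By Lemma \ref{lem:crossing}(ii), it is adjacent to $u$.
\item[(c)] The point $o$ is on the right slit of $w$.
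Here $\lambda$ is directed against the corresponding ray, so $q$ is the head of $e$ by (R1).
By Lemma \ref{lem:crossing}(ii), it is adjacent to $w$.
\end{itemize}
In each case, $q$ has a neighbor in $L_i$, and hence $q\in\{v,d\}$.

If $q=v$, then (c) holds, because $uv$ meets $uw$ and the slits of $u$ only at $u$.
Thus $v$ is adjacent to $w$.

Suppose that $q=d$.
Case (b) is excluded, as $d$ is the head of $v\to d$.
Case (a) is excluded too, since by \eqref{eq:right} the point $o$ is to the right of the line through $u\to v$, while $w$ is to the left of it.
So (c) holds.
By the choice of $o$, the quadrilateral $uvow$ is simple.
Its boundary lies in $Q$, so it is contained in $Q$.
Both $v$ and $o$ are to the right of the line through $u\to w$, which implies that $u,v,o,w$ is its counterclockwise order.
By \eqref{eq:right}, its angle at $v$ is reflex.
The quadrilateral therefore contains the diagonal $vw$, and again $v$ is adjacent to $w$.

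Finally, let $z\in K\setminus\{u,v\}$.
The triangles $uvw$ and $uvz$ are contained in $Q$ and lie to the left of $u\to v$.
If one of them contains the other, then $w$ sees $z$.
Otherwise, either $uw$ crosses $zv$ or $uz$ crosses $wv$.

In the first case, $v$ is to the right of the line through $u\to w$, so $u\to w$ points left of $z\to v$.
By Lemma \ref{lem:crossing}(i), the vertex $z$ is adjacent to $w$.

In the second case, the vector $z-u$ is a positive combination of $v-u$ and $w-u$, so (R1) applied at $u$ gives $u\to z$.
Likewise, $v-w$ is a positive combination of $v-u$ and $v-z$, so (R1) applied at $v$ gives $w\to v$.
As $v$ is to the right of the line through $u\to z$, the edge $u\to z$ points left of $w\to v$.
By Lemma \ref{lem:crossing}(i), the vertex $w$ is adjacent to $z$.

We conclude that $K\cup\{w\}$ is a clique, which is a contradiction.
\end{proof}

We now allow steep edges.

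\begin{lemma}\label{lem:weak}
If\/ $G$ has clique number\/ $\omega$, then\/ $\chi(G)\leq\omega 8^{\omega-1}$.
\end{lemma}

\begin{proof}
If $uv$ is steep and $v$ is its higher end, then $v$ lies on a ray of $u$.
The union of the rays of $u$ is a triangle contained in $Q$, so it contains at most $\omega-1$ vertices besides $u$.
A greedy coloring from top to bottom thus partitions $V$ into at most $\omega$ sets that span no steep edge.
Each of them is $8^{\omega-1}$-colorable, by Lemma \ref{lem:main} and induction on the clique number.
\end{proof}

Next, we drop the assumption that all vertices see the base.

\begin{lemma}\label{lem:polygon}
Let\/ $V$ be a finite set of interior points of a polygon\/ $P$ such that every segment between two of them either lies in the interior of\/ $P$ or has a point outside\/ $P$.
If the visibility graph of\/ $V$ in\/ $P$ has clique number\/ $\omega$, then it is\/ $3\omega 8^{\omega-1}$-colorable.
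\end{lemma}

\begin{proof}
We use the window partition of $P$; see \cite{Sur90,BS14}.
For a polygon $Q$ with a base $\beta$, there are finitely many subpolygons of $Q$ with disjoint interiors, the \emph{pockets} of $Q$, with the following properties.
\begin{itemize}
\item[(W1)] Apart from points on finitely many lines, a point of $Q$ sees a relative interior point of $\beta$ if and only if it lies in no pocket.
\item[(W2)] Each pocket is cut off from $Q$ by one chord, its \emph{window}, which is contained in a segment $\sigma\subset Q$ with an end on $\beta$.
\end{itemize}
Start with $P$ and any of its sides as the base, and continue recursively in each pocket with its window as the base.
The process ends and yields a finite rooted tree of polygons.

Direct each segment $\sigma$ in (W2) towards $\beta$, and call the pocket \emph{left} or \emph{right} according to the side of $\sigma$ on which it lies along its window.
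Label the tree with residues modulo $3$.
The root gets $0$, a left pocket gets the label of its parent plus $1$, and a right pocket gets the label of its parent minus $1$.

By assumption, a small perturbation of $V$ does not change the graph.
So we can assume that $V$ avoids all windows and all exceptional lines in (W1), and that it is in general position with respect to every polygon in the tree.
Assign each vertex to the smallest polygon in the tree that contains it.
A segment cannot cross a window twice, so two vertices in such a polygon see each other in it if and only if they do in $P$.
By (W1) and Lemma \ref{lem:weak}, the vertices assigned to one polygon can be properly colored with $\omega 8^{\omega-1}$ colors.
It remains to show that if the ends of an edge $e$ are assigned to different polygons, then these have different labels.

Suppose that a pocket contains exactly one end of $e$.
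That end sees the window of the pocket along $e$, so by (W1) it is assigned to this very pocket.
Consequently, the two polygons are either a parent and its child or two pockets of the same polygon $Q$.
In the former case, their labels differ.

In the latter case, the chord of $Q$ through $e$ ends in the two pockets, so it misses the base of $Q$.
Direct this chord so that the base is in its left part.
By Lemma \ref{lem:direction}, it crosses both windows from left to right.
Hence the pocket it leaves is a left one and the pocket it enters is a right one, and their labels differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Represent the graph on a point set $V$ with at most $h$ obstacles, and choose a point in each obstacle.
Draw parallel lines through these points, in a direction for which the lines avoid $V$.
They divide the plane into at most $h+1$ open slabs, counting half-planes as slabs.
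We use separate colors in different slabs.

Fix a slab $\Sigma$, and let $F$ be the union of the obstacles and the complement of $\Sigma$.
The set $F$ is closed.
Each obstacle is connected and has a point outside $\Sigma$, so every component of $F$ is unbounded.

Let $C$ be a component of the graph induced on $V\cap\Sigma$.
The union of its vertices and edges is compact, connected, and disjoint from $F$.
Take a thin polygonal regular neighborhood of this union, disjoint from $F$, and add to it all bounded components of its complement.
The result is a polygon $P$.
It is still disjoint from $F$, as no component of $F$ is bounded.
The edges of $C$ lie in the interior of $P$, while a segment between non-adjacent vertices of $C$ meets an obstacle and thus has a point outside $P$.
By Lemma \ref{lem:polygon}, we have $\chi(C)\leq 3\omega 8^{\omega-1}$.
\end{proof}

\section{Remarks}\label{sec:remarks}

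No line needs to be drawn through an unbounded obstacle.
Hence the bound of Theorem \ref{thm:main} holds for points in a polygon with $h$ holes, without counting the exterior.
In particular, triangle-free visibility graphs of points in a simple polygon are $48$-colorable.

The linear dependence on $h$ cannot be replaced by a smaller power.
Alon and Pudl\'ak \cite{AP01} constructed, for every $\varepsilon>0$, an explicit infinite sequence of graphs with bounded clique number in which each $n$-vertex member has independence number at most $n^\varepsilon$.
Such a member has chromatic number at least $n^{1-\varepsilon}$.
Balko, Cibulka, and Valtr \cite{BCV18} proved that every $n$-vertex graph has obstacle number $O(n\log n)$.
Therefore, no bound of the form $f(\omega)(h+1)^c$ with a constant $c<1$ is valid.

Read in the other direction, Theorem \ref{thm:main} bounds the obstacle number of specific graphs from below.
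For instance, the graphs of Alon and Pudl\'ak have obstacle number $\Omega(n^{1-\varepsilon})$.
The larger bound $\Omega(n/\log\log n)$ of \cite{BCG+24} is obtained by counting and does not exhibit a graph.
The theorem also applies to classes with few members.
Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter, and Walczak \cite{PKK+14} showed that the chromatic number is unbounded on triangle-free intersection graphs of segments in the plane.
It follows that the obstacle number is unbounded on these graphs too.

\section{Problems}\label{sec:problems}

\begin{problem}
How large can the chromatic number of a triangle-free graph with obstacle number $h$ be?
\end{problem}

Theorem \ref{thm:main} gives the upper bound $48(h+1)$.
Kim \cite{Kim95} proved that there are triangle-free graphs on $n$ vertices with chromatic number $\Omega(\sqrt{n/\log n})$.
Together with the result of \cite{BCV18} quoted above, this gives the lower bound $\Omega(\sqrt h/\log h)$.

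\begin{problem}
For fixed $h$, is the chromatic number of graphs with obstacle number at most $h$ bounded by a polynomial in their clique number?
\end{problem}

The reductions in Section \ref{sec:proof} lose only a factor of $3(h+1)\omega$.
It would thus be enough to find a polynomial bound for the graphs considered in Lemma \ref{lem:main}.

\end{document}
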